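# Tight Lower Bounds on One-Time Signatures From Random Oracles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a one-time signature scheme making $q$ random oracle queries in total has black-box security $O(q^3\varphi^q)$, where $\varphi=(1+\sqrt5)/2$. A variant of Lamport's scheme reaches $\Omega(\varphi^q/q)$, so the optimal security is $2^{(0.694\ldots+o(1))q}$. The previous bound, due to Barak and Mahmoody, was $2^{(1+o(1))q}$. Our bound allows adaptive and randomized verifiers and imperfect completeness.

We also find the message length up to which security can be unbounded, and give a high-probability attack with $2^{(1+o(1))q}$ queries on schemes with imperfect completeness. These results answer three of the four questions posed by Barak and Mahmoody. On the fourth, about many-time signatures, we prove a superlinear lower bound that falls short of their conjecture.

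## 1 Introduction

One call to a random oracle gives a message authentication code with $2^\lambda$ security. The known signature schemes built from a random oracle need $\Omega(\lambda)$ calls, even if each key signs only once. Barak and Mahmoody [BM07] proved that this gap is unavoidable: a one-time scheme with $q$ queries can be broken with $2^{(1+o(1))q}$ queries.

Their bound and their construction have different constants in the exponent. This constant is the number of bits of security that one hash call can buy. They asked for its value and suggested that a variant of Lamport's scheme [Lam79] might be optimal. We prove that it is.

### 1.1 Our results

A scheme has *black-box security* $S$ if a computationally unbounded adversary with $B$ oracle queries forges with probability at most $B/S$. It has *completeness* $c$ if honest signatures are accepted with probability at least $c$. Throughout, $\log$ is to base 2.

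**Theorem 1.1.** *Fix $c\in(0,1]$. Every one-time signature scheme for $n$-bit messages with completeness $c$, a total of $q$ random oracle queries, and $n\ge q\log\varphi+\log(4/c)$ has black-box security $O(q^3\varphi^q)$. Conversely, there is a perfectly complete $q$-query scheme, for messages of any length, with black-box security $\Omega(\varphi^q/q)$.*

The attack makes only $O(q^3)$ queries and succeeds with probability $\Omega(\varphi^{-q})$. For deterministic verifiers, a second version makes $\varphi^{(1+o(1))q}$ queries and succeeds with probability $c-o(1)$. We also prove the following extensions.

**Message length.** Security can be arbitrarily large when $n\le q\log\varphi-\log q-1$, and Theorem 1.1 bounds it once $n\ge q\log\varphi+O(1)$. So the threshold ratio $n/q$ asked for in [BM07] is $\log\varphi$.

**Efficiency of the verifier.** Suppose key generation and signing together make $u$ queries, and verification makes $v$. The optimal security is $\binom{u}{\min(v,\lfloor u/2\rfloor)}$ up to a factor polynomial in $u+v$. The bound in [BM07] was about $\binom{u+v}{v}$ for $v\le u$.

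**Imperfect completeness.** Every scheme with enough messages can be broken with probability $c-\delta$ using $2^u\,\mathrm{poly}(q,1/\delta)$ queries. The constant-probability attack in [BM07] used $2^{O(q^2)}$ queries. For randomized verifiers, our exponent is optimal.

**Many-time signatures.** A stateless scheme with security $2^\lambda$ after $2^{\Omega(\lambda)}$ signatures needs $\Omega(\lambda\log\lambda)$ queries. The conjecture in [BM07] would give $\Omega(\lambda^2)$, which we do not prove.

**Note on the constant 0.812.** The construction in [BM07] is stated to have security $2^{(0.812-o(1))q}$, which would contradict Theorem 1.1. The decimal is a numerical slip. Their exponent is $H(x)/(1+x)$ at $x=(3-\sqrt5)/2$, where $H$ is the binary entropy function. Since $x=\varphi^{-2}$ and $1-x=\varphi^{-1}$, we have $H(x)=(1+x)\log\varphi$. Their formula therefore equals $\log\varphi=0.694\ldots$.

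### 1.2 Prior work

The closest work is [BM07]. We use its definition of security and the outline of its attack: learn the likely queries, sample a consistent secret key, and sign with it. Learning likely queries goes back to Impagliazzo and Rudich [IR89]. The analysis in [BM07] rests on Bollobás's inequality [Bol65]. Our random marking of queries is the device behind Tuza's variant of that inequality [Tuz87].

The scheme in Section 5 is essentially that of [BM07], and uses an antichain as in Bos and Chaum [BC92]. What is new here is the second forging strategy described below, its combination with the first, and the extensions.

Other lower bounds concern different models. Gennaro, Gertner, Katz and Trevisan [GGKT05] treat constructions from one-way permutations. Khovratovich, Kudinov and Wagner [KKW25] bound the verification cost of hash-chain schemes. Christ et al. [CKMMP26] treat vector commitments. They also report that [CHMY26] improves the bound of [BM07] for non-adaptive verifiers under a stronger security notion, salted soundness. We know that work only from their description, and our theorems need neither assumption. We know of no earlier improvement for general schemes.

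## 2 Our techniques

In Lamport's scheme, a preimage that the verifier checks costs two queries, and an unchecked one costs one. The number of ways to spend $q$ queries in steps of one and two is a Fibonacci number, which explains $\varphi$. The difficulty is that a general verifier also asks queries that the signer never made, and these can steer what it checks.

Let $P$ be the set of queries made while generating a key and signing $\alpha$, and let $V$ be the verifier's set. The adversary verifies the signature and then asks every query that is likely to lie in $P$. This splits $P$ into an *exposed* part $P^+$ and a *hidden* part $P^-$. The adversary then samples a fake key consistent with what it saw. Imagine marking each possible query *open* with probability $p$, and *closed* otherwise.

**First attempt.** As in [BM07], sign a new message $\beta$ with the fake key, using fake answers on the fake set $P$ and real answers elsewhere. This works if the verifier's queries for $\beta$ are open and the hidden queries for $\alpha$ are closed. A message has $V$ open and $P^-$ closed with probability
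$$p^{|V|}(1-p)^{|P^-|}.$$
If $P^+$ is small, the two exponents can add up to $q$, and we get only $2^{-q}$.

**Second attempt.** Make the marks part of the attack. The forger signs with a noisy oracle that is correct on open queries and independently random on closed ones. Suppose a signature is made with such an oracle, and its exposed queries happen to be open and its hidden queries closed. Then it looks exactly like an honest signature, whatever else the verifier asks. This has probability
$$p^{|P^+|}(1-p)^{|P^-|}.$$
If $|P|$ is close to $q$, this too can be as small as about $2^{-q}$.

**The actual attack.** The adversary can compare $|V|$ with $|P^+|$ in its fake transcript and use the better strategy. With $y=\min(|V|,|P^+|)$ we have
$$2y+|P^-|\le |V|+|P|\le q.$$
Taking $p=\varphi^{-2}$, so that $1-p=\varphi^{-1}$, gives $p^y(1-p)^{|P^-|}\ge\varphi^{-q}$.

A success probability this small cannot absorb an additive error from the learning phase. We therefore show that learning loses only a constant *factor*, even with polynomially many queries.

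## 3 Preliminaries

### 3.1 Signature schemes in the random oracle model

The answers of the random oracle $\mathcal O$ are independent, and each is uniform in a finite set. Algorithms use boundedly many coins, and our attacks involve finitely many messages, so we take the set of possible queries to be finite. For a list $L$ of query/answer pairs, $Q(L)$ is its set of queries.

**Definition 3.1.** A *$(u,v)$-scheme* is a triple $(\mathsf{Gen},\mathsf{Sign},\mathsf{Ver})$ of randomized oracle algorithms. Key generation and the signing of one message together make at most $u\ge1$ queries. Verification makes at most $v\ge1$ queries on any input. We write $q=u+v$. The scheme has *completeness* $c$ if, for every message, the honest signature is accepted with probability at least $c$ over the oracle and all coins.

**Definition 3.2** ([BM07]). An adversary receives the verification key $VK$ and a signature on a message $\alpha$. It *forges* if it outputs an accepted signature on another message. The scheme has *black-box security* $S$ if, for all $\alpha$ and $1\le B\le S$, every $B$-query adversary forges with probability at most $B/S$.

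An attack with $B$ queries and success probability $\pi$ shows that $S\le B/\pi$. Our attacks choose $\alpha$ at random, independently of the key and the oracle. By averaging, some fixed $\alpha$ does at least as well.

### 3.2 Learning likely queries

An *experiment* is a randomized oracle algorithm that makes at most $m$ queries and has a public output $Z$. Its *transcript* $\tau$ consists of its coins and its query/answer pairs. Let $P$ be its set of queries.

The *learner* has parameters $\varepsilon,\gamma\in(0,1/2]$. It receives $Z$ and records its own queries and answers in a list $L$. It begins with some *opening queries*, chosen by a deterministic procedure that we specify in each application. It then performs at most
$$M=\lceil 2m/\varepsilon\rceil\cdot\lceil\log(1/\gamma)\rceil$$
rounds. In each round it asks the first $x\notin Q(L)$ such that
$$\Pr[x\in P\mid \text{the output is }Z\text{ and }\mathcal O\text{ agrees with }L]\ge\varepsilon .$$
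It stops if there is no such $x$, or if the conditioning event has probability zero. Thus it is a deterministic algorithm, defined for all inputs and oracles. Its final *view* is $\Lambda=(Z,L)$.

Let $F$ be a randomized oracle algorithm that outputs a bit. Run the experiment and the learner with $\mathcal O$, and continue in one of two ways.

- **Real world.** Draw $\tilde\tau$ afresh from the distribution of $\tau$ given $\Lambda$. Run $F^{\mathcal O}(\Lambda,\tilde\tau)$.
- **Ideal world.** Draw a fresh oracle $\mathcal R$, uniform among those that agree with $L$. Run $F^{\mathcal R}(\Lambda,\tau)$.

**Lemma 3.3.** *If $F$ makes at most $D\le1/\varepsilon$ queries, then*
$$\Pr_{\rm real}[F=1]\ \ge\ (1-\varepsilon D)\Big(\Pr_{\rm ideal}[F=1]-\gamma\Big).$$

*Proof.* Condition on any view that the learner reaches after its opening queries. Each later round, given the view before it, asks a new element of $P$ with probability at least $\varepsilon$. Since $|P|\le m$, the expected number of later rounds is at most $m/\varepsilon$. So the next $\lceil 2m/\varepsilon\rceil$ rounds all take place with probability at most $1/2$. Applying this block by block, all $M$ rounds take place with probability at most $\gamma$.

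Hence, except with probability $\gamma$, the final view satisfies $\Pr[x\in P\mid\Lambda]<\varepsilon$ for all $x\notin Q(L)$. Fix such a view.

Given $(\tau,\Lambda)$, the oracle $\mathcal O$ is uniform outside $P\cup Q(L)$. We can therefore generate the real world as follows. Draw $\tau$, $\tilde\tau$ and $\mathcal R$ independently given $\Lambda$. Obtain $\mathcal O$ from $\mathcal R$ by overwriting the answers on $P\setminus Q(L)$ with those of $\tau$.

The run of $F^{\mathcal R}(\Lambda,\tilde\tau)$ has the ideal distribution and is independent of $\tau$. For *each* outcome of this run, its queries avoid $P\setminus Q(L)$ with probability at least $1-\varepsilon D$. In that case the run with $\mathcal O$ is identical. So the real probability given $\Lambda$ is at least $1-\varepsilon D$ times the ideal one. Summing over these views proves the lemma. ∎

## 4 Proof of the main result

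**Theorem 4.1.** *Consider a $(u,v)$-scheme with completeness $c>0$. Let $0<p\le1/2$, and put*
$$\rho=p^v(1-p)^{u-v},\qquad K=1/\rho .$$

1. *If there are at least $4K/c$ messages, some adversary makes $O(q^2\log(2K/c))$ queries and forges with probability at least $c^2/(16K)$.*
2. *Let $0<\delta<1$. If the verifier is deterministic and there are at least $6K/\delta$ messages, some adversary makes $O(q^2K\delta^{-2}\log(3/\delta))$ queries and forges with probability at least $c-\delta$.*

**Corollary 4.2.** *The security bound in Theorem 1.1 holds.*

*Proof.* For $p=\varphi^{-2}$ we have $K=\varphi^{2v}\varphi^{u-v}=\varphi^q$. Part 1 gives an attack with $O(q^3)$ queries and success probability $\Omega(\varphi^{-q})$. ∎

We now prove Theorem 4.1. For later use, we allow the verifier to output any *score* in $[0,1]$. An ordinary verifier outputs 1 to accept and 0 to reject.

Fix a set $\mathcal M$ of $N$ messages, where $N=\lceil4K/c\rceil$ in part 1 and $N=\lceil6K/\delta\rceil$ in part 2. Let $r$ consist of the coins of $\mathsf{Gen}$ and a separate signing tape $r_\beta$ for each $\beta\in\mathcal M$.

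We apply Section 3.2 to the following experiment, which has $m=u$. Choose $r$, a uniform $\alpha\in\mathcal M$, and verifier coins $\eta$. Generate $(SK,VK)$, compute the signature $\sigma$ on $\alpha$, and output $Z=(\alpha,VK,\sigma,\eta)$. The learner opens by running $\mathsf{Ver}(VK,\alpha,\sigma;\eta)$. Let $V\subseteq Q(L)$ be the queries of this run and $s$ its score.

For a pair $(\tau,\Lambda)$, put
$$P^+=P\cap Q(L),\qquad P^-=P\setminus Q(L).$$
The pair has *type 1* if $|V|\le|P^+|$, and *type 2* otherwise. Its *weight* is
$$\mathrm{wt}=p^{y}(1-p)^{|P^-|},\qquad\text{where }y=\min(|V|,|P^+|).$$
Since $y\le v$, $|P^-|\le u-y$ and $p\le 1-p$,
$$\mathrm{wt}\ \ge\ (1-p)^u\Big(\frac p{1-p}\Big)^{y}\ \ge\ \rho. \tag{1}$$

**The adversary's algorithm.**

**Step 1: Request a signature.** Choose $\alpha$ and $\eta$, and obtain the signature $\sigma$ on $\alpha$.

**Step 2: Learn.** Run the learner on $Z$ to obtain $\Lambda$.

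**Step 3: Sample a transcript.** Draw $\tilde\tau$ from the distribution of $\tau$ given $\Lambda$. It determines coins $\tilde r$, a key $\widetilde{SK}$ and a query set $\tilde P$.

**Step 4: Choose a signing oracle.** Define $\tilde{\mathcal O}$ to agree with $\tilde\tau$ on $\tilde P$. For $x\notin\tilde P$, the definition depends on the type of $(\tilde\tau,\Lambda)$.

- In type 1, $\tilde{\mathcal O}(x)=\mathcal O(x)$.
- In type 2, each $x$ is independently marked *open* with probability $p$, and *closed* otherwise. If $x$ is open, then $\tilde{\mathcal O}(x)=\mathcal O(x)$. If it is closed, then $\tilde{\mathcal O}(x)$ is a private uniform answer. This rule also applies to $x\in Q(L)\setminus\tilde P$.

Marks and private answers are drawn when first needed and then remembered.

**Step 5: Forge.** For $\beta\in\mathcal M\setminus\{\alpha\}$, define a candidate and its score by
$$\sigma'_\beta=\mathsf{Sign}^{\tilde{\mathcal O}}(\widetilde{SK},\beta;\tilde r_\beta),\qquad s'_\beta=\mathsf{Ver}^{\mathcal O}(VK,\beta,\sigma'_\beta;\eta_\beta),$$
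where the coins $\eta_\beta$ are fresh. In part 1, output the candidate for a uniform $\beta\ne\alpha$; its score is the challenger's verdict. In part 2, compute all the candidates and output one with the highest score.

**Analysis.** Computing one candidate and its score takes at most $q$ real queries. In the ideal world, Steps 4 and 5 use $\tau$ and $\mathcal R$ in place of $\tilde\tau$ and $\mathcal O$.

**Lemma 4.3.** *The following hold in the ideal world.*

(a) *If scores lie in $\{0,1\}$, $\bar c=\Pr[s=1]$, and $\beta$ is uniform in $\mathcal M\setminus\{\alpha\}$, then $\Pr[s'_\beta=1]\ge\rho\bar c^{\,2}/2-\bar c/N$.*

(b) *For scores in $[0,1]$, $\Pr[\max_{\beta\ne\alpha}s'_\beta<s]\le 2/(\rho N)$.*

*Proof of Theorem 4.1.* In part 1 we have $\bar c\ge c$ and $1/N\le\rho c/4$. So (a) gives ideal success probability at least $\rho c^2/4$. Apply Lemma 3.3 with $F$ computing $s'_\beta$, and with
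$$D=q,\qquad\varepsilon=1/(2q),\qquad\gamma=\rho c^2/8 .$$
The real success probability is at least $\rho c^2/16$. The adversary makes at most $M+q=O(q^2\log(2K/c))$ queries.

In part 2, let $F$ test whether $\max_{\beta\ne\alpha}s'_\beta\ge s$, and take
$$D=Nq,\qquad\varepsilon=\delta/(3D),\qquad\gamma=\delta/3 .$$
By (b) and Lemma 3.3,
$$\Pr_{\rm real}\Big[\max_{\beta\ne\alpha}s'_\beta\ge s\Big]\ \ge\ (1-\delta/3)(1-2\delta/3)\ \ge\ 1-\delta. \tag{2}$$
The number of queries is at most $M+Nq=O(q^2K\delta^{-2}\log(3/\delta))$. Inequality (2) holds for randomized verifiers too. If the verifier is deterministic, the challenger's verdict equals the score that the adversary computed. Since $\Pr[s=1]\ge c$, the adversary then forges with probability at least $c-\delta$. ∎

### 4.1 Proof of Lemma 4.3

The attack treats $\alpha$ differently from the other messages. We compare it with a probability space that treats all messages alike.

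A *reference space for type $i$* is a probability space with events $A_\beta$ and random variables $Y_\beta\in[0,1]$, for $\beta\in\mathcal M$. We require $Y_\beta\in\{0,1\}$ when the scores are in $\{0,1\}$. For every $\alpha\in\mathcal M$, we also require:

- **(R1)** $\Pr[A_\alpha]=\rho\cdot\Pr_{\rm ideal}[\text{type }i\mid\alpha]$.
- **(R2)** If this probability is positive, the space conditioned on $A_\alpha$ can be coupled with the ideal world conditioned on $\alpha$ and on type $i$, so that $Y_\alpha=s$ and $Y_\beta\le s'_\beta$ for all $\beta\neq\alpha$.

**Claim 4.4.** *There is a reference space for type 1.*

**Claim 4.5.** *There is a reference space for type 2.*

We first deduce the lemma. For (b), conditions (R1) and (R2) give
$$\Pr_{\rm ideal}\Big[\text{type }i,\ \max_{\beta\ne\alpha}s'_\beta<s\Big]\le\frac1{\rho N}\sum_{\alpha}\Pr\Big[A_\alpha,\ \max_{\beta\ne\alpha}Y_\beta<Y_\alpha\Big]\le\frac1{\rho N}.$$
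The last step holds because at most one message has a strictly largest value of $Y$. Adding the two types proves (b).

For (a), let $c_i=\Pr_{\rm ideal}[\text{type }i,\ s=1]$, so that $c_1+c_2=\bar c$. In the reference space for type $i$, let $X$ count the messages $\beta$ for which $A_\beta$ holds and $Y_\beta=1$. By (R1) and (R2), $\mathbb E X=\rho Nc_i$. Moreover,
$$
\begin{aligned}
\Pr_{\rm ideal}[\text{type }i,\ s'_\beta=1]
&\ge\frac1{\rho N(N-1)}\sum_{\alpha\ne\beta}\Pr[A_\alpha,\ Y_\beta=1]\\
&\ge\frac{\mathbb E[X(X-1)]}{\rho N^2}
\ \ge\ \frac{(\mathbb EX)^2-\mathbb EX}{\rho N^2}
\ =\ \rho c_i^2-\frac{c_i}N .
\end{aligned}
$$
Adding the two types and using $c_1^2+c_2^2\ge\bar c^{\,2}/2$ proves (a). ∎

### 4.2 Proof of Claims 4.4 and 4.5

Both spaces contain the following independent objects:

- coins $r$, shared by all messages;
- verifier coins $\eta_\beta$ and a uniform number $\xi_\beta\in[0,1]$ for each $\beta\in\mathcal M$;
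- a mark on each possible query, open with probability $p$ and closed otherwise.

For each $\beta$, we run the experiment with message $\beta$ and coins $(r,\eta_\beta)$, and then run the learner. The oracles used differ in the two spaces. A subscript $\beta$ denotes the resulting objects, such as $\sigma_\beta$, $V_\beta$ and $s_\beta$. By (1), the event $\xi_\beta\le\rho/\mathrm{wt}_\beta$ has conditional probability exactly $\rho/\mathrm{wt}_\beta$.

*Proof of Claim 4.4.* Draw one uniform oracle $\tilde{\mathcal O}$, and use it for all the experiments and all the learners. Let $A_\beta$ be the event that

- $(\tau_\beta,\Lambda_\beta)$ has type 1,
- all of $V_\beta$ is open and all of $P^-_\beta$ is closed, and
- $\xi_\beta\le\rho/\mathrm{wt}_\beta$.

Let $Y_\beta=s_\beta$ if all of $V_\beta$ is open, and $Y_\beta=0$ otherwise.

The sets $V_\alpha$ and $P^-_\alpha$ are disjoint and do not depend on the marks. So, given the coins and $\tilde{\mathcal O}$, the probability of $A_\alpha$ is $\rho$ if the pair for $\alpha$ has type 1, and zero otherwise. This proves (R1). It also shows that conditioning on $A_\alpha$ affects the coins and $\tilde{\mathcal O}$ exactly as conditioning on type 1 does.

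Condition on $A_\alpha$, and obtain $\mathcal R$ from $\tilde{\mathcal O}$ by redrawing the answers on $P^-_\alpha$. Given $(\tau_\alpha,\Lambda_\alpha)$, the oracle $\mathcal R$ is uniform subject to agreeing with $L_\alpha$. Also, $\tilde{\mathcal O}$ is $\mathcal R$ overwritten by $\tau_\alpha$. This is the ideal world in type 1, and the adversary's candidate for $\beta$ is $\sigma_\beta$.

Clearly $Y_\alpha=s$. If all of $V_\beta$ is open, then $V_\beta$ avoids the closed set $P^-_\alpha$. The verifier then runs identically with $\tilde{\mathcal O}$ and with $\mathcal R$, so $s'_\beta=Y_\beta$. Otherwise $Y_\beta=0\le s'_\beta$. This proves (R2). ∎

*Proof of Claim 4.5.* Draw independent uniform oracles $\mathcal R$ and $\mathcal R'$. Let $\tilde{\mathcal O}$ equal $\mathcal R$ on open queries and $\mathcal R'$ on closed ones. Run every experiment with $\tilde{\mathcal O}$, but run every learner, including its opening verification, with $\mathcal R$. Let $A_\beta$ be the event that

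- $(\tau_\beta,\Lambda_\beta)$ has type 2,
- all of $P^+_\beta$ is open and all of $P^-_\beta$ is closed, and
- $\xi_\beta\le\rho/\mathrm{wt}_\beta$.

Let $Y_\beta=s_\beta$.

Call a pair $(\tau,\Lambda)$ *possible* if it can arise when the experiment and the learner use the same oracle. On $A_\alpha$, the oracles $\tilde{\mathcal O}$ and $\mathcal R$ agree on $P^+_\alpha$. So $\tau_\alpha$ and $L_\alpha$ agree with a common oracle, and $(\tau_\alpha,\Lambda_\alpha)$ is possible.

Now fix a possible pair $(\tau,\Lambda)$ of type 2 with message $\alpha$. The event that $A_\alpha$ holds and $(\tau_\alpha,\Lambda_\alpha)=(\tau,\Lambda)$ is the intersection of five independent events:

1. $r$ and $\eta_\alpha$ are the coins in $\tau$.
2. $\mathcal R$ agrees with $L$.
3. $\mathcal R'$ agrees with $\tau$ on $P^-$.
4. All of $P^+$ is open and all of $P^-$ is closed.
5. $\xi_\alpha\le\rho/\mathrm{wt}$.

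The first three fix the coins and one answer at each point of $P\cup Q(L)$. Their joint probability is thus the ideal-world probability of $(\tau,\Lambda)$ given $\alpha$. The fourth has probability $\mathrm{wt}$, because the type is 2. The fifth has probability $\rho/\mathrm{wt}$. Summing over pairs proves (R1), and shows that $(\tau_\alpha,\Lambda_\alpha)$ has the required distribution given $A_\alpha$.

Condition on the five events. Then $\mathcal R$ is uniform subject to agreeing with $L$, and $\tilde{\mathcal O}$ agrees with $\tau$ on $P$. Outside $P$, the marks and $\mathcal R'$ keep their original independent distributions, as do the coins $\eta_\beta$ for $\beta\ne\alpha$. This is exactly the ideal world in type 2.

The adversary's candidate for $\beta$ is $\sigma_\beta$, and its score under $\mathcal R$ is $s_\beta$. Hence $Y_\alpha=s$ and $Y_\beta=s'_\beta$ for all $\beta\neq\alpha$, which proves (R2). ∎

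## 5 A matching one-time signature scheme

We include the analysis of the construction because it fixes the constant and is used again in Section 6.

**Theorem 5.1.** *For $0\le w\le k$ there is a perfectly complete $(k+1,w+1)$-scheme, for messages of any length, with black-box security $\binom kw/5$. This holds even if the adversary chooses $\alpha$ after seeing $VK$ and querying the oracle.*

*Proof.* Use an oracle with $\ell$-bit answers, where $\ell=2k+2$. Let $h(z,\alpha)$ be the $w$-subset of $[k]$ whose index is $\mathcal O(1,z,\alpha)$ modulo $\binom kw$. A fresh value of $h$ equals any given subset with probability at most $2/\binom kw$.

- The secret key consists of uniform strings $x_1,\dots,x_k,z\in\{0,1\}^\ell$. The public key consists of $y_i=\mathcal O(0,i,x_i)$ for $i\in[k]$.
- The signature on $\alpha$ releases $z$ and the strings $x_i$ for $i\in h(z,\alpha)$.
- The verifier computes $h$ from the message and the supplied value of $z$, and checks the $w$ supplied preimages.

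A $B$-query adversary and the final verification together make at most $B+k+1$ queries. Call a query *bad* if one of the following holds when it is asked:

- it is $(1,z,\cdot)$ and $z$ is unreleased;
- it is $(0,i,x_i)$ and $x_i$ is unreleased;
- it is $(0,i,x)$, its answer is $y_i$, and $x_i$ is unreleased.

Until a bad query occurs, the game is identical to the following one. The $y_i$ are independent uniform strings. The entries $\mathcal O(0,i,x_i)=y_i$ for the released indices, and a fresh entry $\mathcal O(1,z,\alpha)$, are installed only at signing time. In this game, unreleased secrets are independent of the adversary's view. So a bad query occurs with probability at most
$$2(B+k+1)2^{-\ell}\le B2^{-k}. \tag{3}$$

There are at most $B+1$ other evaluations of $h$. One of them equals $h(z,\alpha)$ with probability at most $2(B+1)/\binom kw$.

Suppose neither event occurs. Then the subset used in the forgery contains an unreleased index, and the check at that index fails. The forging probability is therefore at most $5B/\binom kw$. ∎

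The Fibonacci numbers satisfy
$$\sum_w\binom{j-w}{w}=F_{j+1}\ge\varphi^{j-1}. \tag{4}$$
Taking $j=q-2$, some $k,w$ with $k+w+2=q$ have $\binom kw\ge\varphi^{q-3}/q$. This completes the proof of Theorem 1.1.

## 6 Extensions

### 6.1 The threshold for the message length

**Theorem 6.1.** *Let $q\ge2$. If $2^n\le\varphi^{q-1}/q$, there are perfectly complete $q$-query schemes for $n$-bit messages with arbitrarily large black-box security. If $2^n\ge4\varphi^q$, every such scheme has black-box security $O(q^3\varphi^q)$.*

*Proof.* The second statement is Corollary 4.2. For the first, (4) gives $k,w$ with $k+w=q$ and $\binom kw\ge2^n$. In Section 5, replace $h$ by a fixed injection from messages to $w$-subsets. A forgery now requires a bad query, so it has probability at most $2(B+k+1)2^{-\ell}$. The answer length $\ell$ can be as large as we like. ∎

### 6.2 Efficiency of the verifier

**Theorem 6.2.** *Let $u\ge2$ and $w=\min(v,\lfloor u/2\rfloor)$. For constant completeness $c$ and at least $4(u+1)\binom uw/c$ messages, the best black-box security of a $(u,v)$-scheme lies between $\frac{w}{5u}\binom uw$ and $O(q^4)\binom uw$.*

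*Proof.* Theorem 5.1 gives a scheme with security $\binom{u-1}{w-1}/5=\frac{w}{5u}\binom uw$. For the attack, apply part 1 of Theorem 4.1 with $p=\min(v/u,1/2)$. Then $K=2^{uH(p)}\le(u+1)\binom uw$, and $\log K\le u$. ∎

### 6.3 Imperfect completeness and randomized verifiers

Part 1 of Theorem 4.1 already covers these schemes. Here we ask for a forgery that is accepted about as often as an honest signature.

**Theorem 6.3.** *Let $0<\delta<1$. Every $(u,v)$-scheme with completeness $c$ and at least $6\cdot2^u/\delta$ messages can be broken with probability at least $c-3\delta$ using $2^u\,\mathrm{poly}(q,1/\delta)$ queries.*

*Proof.* Let $N=\lceil6\cdot2^u/\delta\rceil$ and $t=\lceil\ln(N/\delta)/(2\delta^2)\rceil$. Define a new verifier whose score is the fraction of $t$ independent runs of $\mathsf{Ver}$ that accept. Run the adversary of part 2 of Theorem 4.1 against it, with $p=1/2$. Now $K=2^u$ regardless of the number of verifier queries, so the query bound holds.

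Let $a_\beta$ be the probability, over the verifier's coins alone, that $\mathsf{Ver}^{\mathcal O}$ accepts $\sigma'_\beta$. The coins $\eta_\beta$ are independent of $\mathcal O$, $VK$ and the candidates. By Hoeffding's inequality, $s'_\beta\le a_\beta+\delta$ for all $\beta$, except with probability $Ne^{-2t\delta^2}\le\delta$.

Together with (2), this shows that the chosen candidate has $a_\beta\ge s-\delta$ with probability at least $1-2\delta$. The forging probability is thus at least $\mathbb E[s]-3\delta\ge c-3\delta$. ∎

The base 2 cannot be lowered to $\varphi$, or to any smaller constant than 2. In particular, part 2 of Theorem 4.1 needs its assumption of a deterministic verifier.

**Theorem 6.4.** *There are perfectly complete $q$-query schemes with randomized verifiers, with $q\to\infty$, such that for every fixed $\zeta>0$, an adversary with $2^{(1-\zeta)q}$ queries forges with probability $o(1)$.*

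*Proof.* Take the scheme of Section 5 with $w=\lfloor k/2\rfloor$. Let the verifier check only $j=\lceil\sqrt k\rceil$ indices, drawn independently and uniformly from the subset given by $h$. Then $q=k+j+2=(1+o(1))k$.

Put $B=2^{(1-\zeta)q}$ and $\theta=k^{-1/4}$. For the analysis, query all $w$ preimages in the forgery. By (3), a bad query occurs with probability $o(1)$.

At most $2^{H(\theta)k}$ sets differ from a given set in at most $\theta k$ elements. So the probability that another evaluated value of $h$ is this close to $h(z,\alpha)$ is at most
$$2(B+1)\,2^{H(\theta)k}\Big/\binom kw=o(1).$$

If neither event occurs, more than $\theta k/2\ge\theta w$ indices of the forged subset are unreleased, and all their preimages are wrong. The verifier misses them with probability at most $(1-\theta)^j=o(1)$. ∎

### 6.4 Many-time signatures

A stateless scheme has *$T$-time black-box security $S$* if Definition 3.2 holds for adversaries that obtain signatures on up to $T$ messages and must forge on a new one.

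**Theorem 6.5.** *Let $S$ be a sufficiently large integer, and let $2\le T\le S^{1/8}$ be a power of two. Suppose a stateless, perfectly complete $(u,v)$-scheme has a deterministic verifier, at least $S$ messages, and $T$-time black-box security $S$. Then*
$$u\ \ge\ \frac{\log S}{16}\cdot\ln\frac{\log T}{3\log q}.$$

For $S=2^\lambda$ and $T=2^{\Omega(\lambda)}$, this gives $q=\Omega(\lambda\log\lambda)$. Indeed, either $q\ge\lambda^2$, or the last factor is $\Omega(\log\lambda)$.

Fix a set $\mathcal M$ of $S$ messages. Given $(r,\mathcal O)$, let $P_\beta$ be the queries made in generating the key and signing $\beta$. Let $V_\beta$ be the queries made in verifying that signature. For independent uniform messages $\alpha_1,\dots,\alpha_t,\alpha$, put
$$G=\bigcup_{i\le t}P_{\alpha_i},\qquad J=\bigcup_{i\le t}V_{\alpha_i},\qquad W=(V_\alpha\cap G)\setminus J,\qquad\kappa_t=\mathbb E|W| .$$

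**Claim 6.6.** $\sum_{j\ge0}\kappa_{2^j}\le2u$.

**Claim 6.7.** *Let $t\ge q^2$ and $k=\lfloor2\kappa_t\rfloor$. Some adversary requests at most $t+1$ signatures, makes $O(t^3)$ queries, and forges with probability at least $t^{-2k}/16-(t+1)/S$.*

*Proof of Theorem 6.5.* Let $t=2^j$ with $\lceil2\log q\rceil\le j<\log T$. Claim 6.7 and the security of the scheme give $t^{-2k}=O(t^3/S)$. Since $t\le S^{1/8}$ and $S$ is large, $2kj\ge\frac12\log S$. Hence $\kappa_t\ge(\log S)/(8j)$. Sum over $j$, use $\lceil2\log q\rceil\le3\log q$, and apply Claim 6.6. If the range of $j$ is empty, the asserted bound is trivial. ∎

*Proof of Claim 6.6.* Fix $(r,\mathcal O)$ and a query $x$. Let $f=\Pr_\beta[x\in P_\beta]$ and $g=\Pr_\beta[x\in V_\beta]$. A union bound over the index $i$ with $x\in P_{\alpha_i}$ gives
$$\Pr[x\in W]\le g\cdot tf\,(1-g)^{t-1}.$$
For $t=2^j$ we have $t(1-g)^{t-1}\le2\sum_{t/2<i\le t}(1-g)^{i-1}$. So these probabilities sum over $j$ to at most $2f$. Finally, the values $f$ sum over $x$ to at most $u$. ∎

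*Proof of Claim 6.7.* By Markov's inequality, $\Pr[|W|\le k]\ge1/2$. Also $k\le2v$.

*An attack that is given $W$.* Apply Section 3.2 to the experiment that generates a key, and signs and verifies $\alpha_1,\dots,\alpha_t,\alpha$. Thus $m=(t+1)q$. Its output is $Z=(Z_1,W)$, where $Z_1$ consists of $VK$, the first $t$ signed messages with their signatures, and $J$. The message $\alpha$ and its signature are left out. The learner's opening queries are $J\cup W$.

The algorithm $F$ picks a fresh uniform $\beta\in\mathcal M$ and signs it with the key and coins of the transcript it is given. Its signing oracle $\tilde{\mathcal O}$ follows that transcript on the transcript's set $G$, and follows $F$'s own oracle elsewhere. Then $F$ verifies the result with its own oracle. It outputs 1 if the verifier accepts and $|W|\le k$.

Consider the ideal world. Condition on the part $\tau_1$ of the transcript consisting of $r$, the messages $\alpha_1,\dots,\alpha_t$, and the answers on $G\cup J$. For $w\subseteq G\setminus J$, define:

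- $b_w(\mathcal O)$, the fraction of messages $\beta$ with $(V_\beta\cap G)\setminus J=w$ under $(r,\mathcal O)$;
- $L_w(\mathcal O)$, the learner's list on input $(Z_1,w)$;
- $\bar b_w=\mathbb E[b_w\mid L_w]$.

Given $\mathcal O$, we have $W=w$ with probability $b_w(\mathcal O)$. In that case $\tilde{\mathcal O}$ is uniform among the oracles that agree with $\tau_1$ and $L_w(\mathcal O)$. So with probability $\bar b_w$, the message $\beta$ has $(V_\beta\cap G)\setminus J=w$ under $(r,\tilde{\mathcal O})$.

When this happens, each verifier query is outside $G$ or in $J\cup w\subseteq Q(L)$. On these points $\tilde{\mathcal O}$ and $\mathcal R$ agree, so the verifier accepts by perfect completeness. Given $\tau_1$, the probability that $F=1$ is therefore at least
$$\sum_{|w|\le k}\mathbb E[b_w\bar b_w]=\sum_{|w|\le k}\mathbb E[\bar b_w^{\,2}]\ \ge\ \sum_{|w|\le k}(\mathbb E\,b_w)^2\ \ge\ \frac{\Pr[\,|W|\le k\mid\tau_1]^2}{(tu+1)^k}.$$
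The last step uses Cauchy–Schwarz and $|G|\le tu$. Averaging over $\tau_1$ gives at least $\frac14(tu+1)^{-k}$.

Apply Lemma 3.3 with $D=q$, $\varepsilon=1/(2q)$ and $\gamma=\frac18(tu+1)^{-k}$. In the real world, $F=1$ with probability at least $\frac1{16}(tu+1)^{-k}$. The learner makes $O(tq^3\log(tq))=O(t^3)$ queries.

*Guessing $W$.* The actual adversary obtains and verifies the $t+1$ signatures, reusing a signature if a message repeats. It picks a uniform subset of $[v]$ of size at most $k$, and guesses that $W$ consists of the queries at those positions in the verification of $\alpha$. It then runs the attack above, giving up if its view has probability zero.

The choice of positions is independent of everything else. Whenever $|W|\le k$, it is correct with probability at least $(v+1)^{-k}$. We have $(tu+1)(v+1)\le tq^2\le t^2$, and $\beta$ is one of the signed messages with probability at most $(t+1)/S$. The claim follows. ∎

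## 7 Conclusions and open questions

In the random oracle model, each query buys at most $\log\varphi$ bits of one-time security, up to an additive $O(\log q)$ in total, and the antichain variant of Lamport's scheme attains this rate. The following questions remain.

- Does $T$-time security $S$ require $\Omega(\log T\log S)$ queries, as conjectured in [BM07]? For $q$ polynomial in $\log S$ and $T=S^{\Omega(1)}$, Theorem 6.5 has $\log\log T$ in place of $\log T$.
- Is the exponent also $\log\varphi$ for random permutations and ideal ciphers? Our proofs use the independence of the oracle's answers.
- Theorem 6.2 counts key generation and signing together. Can signing queries replace key generation queries, or is the optimal security already determined, up to polynomial factors, by key generation and verification?
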